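\documentclass[aps,prd,12pt,nofootinbib,tightenlines]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}

\begin{document}

\title{Nearly geometric convergence of the matrix method for high overtones on arbitrary nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectral instability of black hole quasinormal modes calls for methods that remain reliable at high overtones and in the presence of discontinuity.
We construct a matrix method for piecewise analytic effective potentials and prove that it converges for every choice of nodes within its cells, including uniform ones.
A single matrix, linear in the frequency, yields all modes with $\delta\le|\omega|\le\Omega$ to relative accuracy $\epsilon$.
The multiplicities are correct, and no spurious root lies in this window, even on the branch cut.
With $L=\ln(1/\epsilon)$, the number of grid points is $N=O(\Omega L)$ for a truncated potential and $N=O(\Omega L\ln\ln L)$ for a potential with an asymptotically flat tail.
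In a fixed window the error is therefore $e^{-cN}$ or $e^{-cN/\ln\ln N}$, whereas the delimited expansion scheme is designed for $e^{-c\sqrt N}$.
No method that uses only $N$ values of the potential can guarantee more than geometric convergence.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Since the first observation of a binary black hole merger~\cite{LIGO}, the ringdown signal has become a practical probe of strong gravity.
Its frequencies are the quasinormal modes (QNMs) of the remnant~\cite{review}.
An astrophysical black hole is surrounded by matter, so one must know how these frequencies respond to small changes of the effective potential~\cite{Barausse}.

The response can be large.
Nollert found that small steps in the potential rearrange the high overtones~\cite{Nollert}.
Jaramillo {\it et al.} interpreted this in terms of the pseudospectrum~\cite{Jaramillo}, and Cheung {\it et al.} extended the observation to the fundamental mode~\cite{Cheung}.
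Discontinuous potentials have thus become standard models, and their asymptotic spectra are under active study~\cite{Qian26}.
A discretization is itself a small perturbation of the problem.
For an unstable spectrum, it is therefore important to prove that the computed frequencies are the true ones.

The matrix method~\cite{LQ17} replaces the master equation by algebraic relations among the values of the waveform on a grid, and it accommodates junction conditions easily~\cite{Shen22}.
To prevent divergence at high order, Lin and Qian~\cite{LQ} delimited the expansion to $P=O(\sqrt N)$ of the $N$ points of a uniform grid; see also~\cite{Shen24}.
They argued from interpolation theory for geometric convergence in $P$, which corresponds to an error $e^{-c\sqrt N}$, and they checked convergence numerically for low-lying modes.
They identified the high overtones as the main outstanding problem.
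Later versions use Chebyshev grids~\cite{ShenCheb} and hyperboloidal coordinates~\cite{Li24}.
When the potential extends to infinity, such polynomial representations converge only subgeometrically, and they produce spurious roots along the branch cut~\cite{Ansorg,Jaramillo}.

Several related advances have been made with other methods.
Li {\it et al.}~\cite{Li26} computed up to 2000 modes of discontinuous potentials with an extension of Leaver's continued fraction~\cite{Leaver}.
They selected roots by comparing truncation depths, and used the matrix method only for the lowest modes.
Complex radial paths~\cite{Simon} have been applied to QNMs in~\cite{Fiziev,Ogawa}.
Their convergence has been analyzed for acoustic resonances~\cite{Halla,Nannen} and for scattering at high real frequency~\cite{GLS}.
The closest rigorous work on black holes that we know of is by Batic, Dutykh, and Schmidt~\cite{Batic}.
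They combined Volterra estimates on a complex ray with Rouch\'e's theorem to certify nine scalar Schwarzschild modes.
To our knowledge, no earlier result bounds the size of a matrix that captures all QNMs up to a prescribed frequency.

In this work we give such a bound for piecewise analytic potentials with jumps, thin shells, and an asymptotically flat tail.
For fixed $\delta>0$, all modes with $\delta\le|\omega|\le\Omega$ are obtained to relative accuracy $\epsilon=e^{-L}$, without spurious roots, from
\begin{equation}\label{size}
N\le
\begin{cases}
C\,\Omega L & \text{for a truncated potential},\\
C\,\Omega L\ln\ln L & \text{for a potential with a tail}
\end{cases}
\end{equation}
grid points.
Two ingredients are responsible.
First, we delimit the length of each expansion cell and leave the polynomial degree free.
We prove an error estimate that holds for arbitrary nodes and for frequencies proportional to the degree, also in the singular cell at the horizon.
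Second, we discretize the tail in $\ln r$, on a mesh refined toward both of its ends.
Logarithmic coordinates~\cite{Pfeiffer} and graded meshes~\cite{Gui} are familiar separately.
Here their combination reaches a radius $r$ with only $O(\ln\ln r)$ cells.
All results are analytic, and no numerical calculation is reported.

Section~\ref{sec2} defines the matrix, and Sec.~\ref{sec3} estimates its precision at arbitrary order.
Section~\ref{sec4} constructs the grid for the tail, proves the main theorem, and examines its optimality.
Section~\ref{sec5} discusses the limitations of the result.

\section{The matrix method on a chain of cells}\label{sec2}

We consider the master equation
\begin{equation}\label{master}
\left[\partial_*^2+\omega^2-V\right]\Psi=0,\qquad
V=fU+\sum_i\kappa_i\,\delta_{\rm D}\big(r_*-r_*(c_i)\big),
\end{equation}
where $\partial_*=d/dr_*=f\,d/dr$ and $\delta_{\rm D}$ is the Dirac distribution.
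The functions $f,U$ and the shell strengths $\kappa_i$ are real.
The finitely many break points $c_i>r_h$ divide $[r_h,\infty]$ into closed pieces.
We assume the following.
\begin{itemize}
\item On each piece, $f$ and $U$ extend holomorphically to a complex neighborhood.
For the last piece this includes $r=\infty$, where $f=1+O(r^{-1})$ and $U=O(r^{-2})$.
\item The function $f$ is positive, apart from a simple zero at the horizon $r_h$.
We choose units in which $f'(r_h)=1$.
\end{itemize}
The Regge-Wheeler potential has $f=1-1/r$ and $U=\ell(\ell+1)/r^2+(1-s^2)/r^3$.
It satisfies these assumptions, as do the Zerilli potential and the discontinuous potentials of~\cite{LQ,Li26}.
We call a potential {\it truncated} if $U=0$ on the last piece.

Set $\lambda=-2i\omega$, $\Psi=e^{\lambda r_*/2}u$, and $w=\partial_*u+\lambda u$.
Equation~\eqref{master} becomes
\begin{equation}\label{system}
\frac{dy}{dr}=M(r)y,\qquad
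y=\begin{pmatrix}u\\ w\end{pmatrix},\qquad
M=\begin{pmatrix}-\lambda/f&1/f\\ U&0\end{pmatrix},
\end{equation}
with the junction condition $(u,w)\mapsto(u,w+\kappa_iu)$ at $c_i$.
The ingoing solution is holomorphic at the horizon, with $y(r_h)=(1,\lambda)^T$.
It is well defined whenever
\begin{equation}
d\equiv\min\big\{1,\ \min_{k\ge1}|\lambda+k|\big\}>0 ,
\end{equation}
where $k$ runs over the integers.
The outgoing solution is $e^{-\lambda r_*/2}v$, where
\begin{equation}\label{veq}
\partial_*^2v-\lambda\,\partial_*v=Vv ,
\end{equation}
and $v\to1$ as $r\to\infty$ in closed subsectors of $|\arg(\lambda r)|<3\pi/2$.
Here $\arg\lambda=\arg\omega-\pi/2$.
Exactly one such solution exists on the last piece, by the theory of irregular singular points of rank one~\cite[Ch.~7]{Olver}.
The Wronskian of the two solutions is independent of $r$ and equals
\begin{equation}\label{Jost}
J(\omega)=vw-u\,\partial_*v .
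\end{equation}

The normalization at the horizon can give $J$ simple poles at $\lambda=-1,-2,\dots$.
We define the QNMs, with their multiplicities, as the zeros of
\begin{equation}
F(\omega)=J(\omega)\sin\pi\lambda .
\end{equation}
Away from these special points, they are the zeros of $J$.
At these points, the definition follows the convention that a mode is an outgoing solution regular on the future horizon~\cite{Warnick}.

Fix $0<\delta\le1$.
By the symmetry $\omega\to-\bar\omega$, it suffices to study the window
\begin{equation}
Q=\{\delta\le|\omega|\le\Omega,\ -\pi/2\le\arg\omega\le0\}.
\end{equation}
It lies in the sector
\begin{equation}
S=\{|\omega|>\delta/4,\ |\arg\omega+\pi/4|<\pi/3\}.
\end{equation}
In $S$, the function $J$ is continued from the right across the negative imaginary axis.
The letters $C,c$ denote positive constants that depend only on the potential and on $\delta$.
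They may change from line to line.

To discretize Eq.~\eqref{system}, we divide a path starting at $r_h$ into cells $j=0,\dots,n$.
Each cell is parametrized as $r=r_j(z)$ with $0\le z\le1/4$.
On it the equation reads
\begin{equation}
y'=B_j(z)y,\qquad B_j(z)=r_j'(z)M(r_j(z)).
\end{equation}
We delimit the cells by requiring that $B_j$, for $j\ge1$, be holomorphic on the closed disk $|z|\le1$.
In the horizon cell we require this of $zB_0$.
Writing $|\cdot|$ for the Euclidean norm and its operator norm, we put
\begin{equation}
m_j=\max_{|z|=1}|B_j(z)| .
\end{equation}

The path first follows the real axis to a radius $b$ beyond the last break point.
There we use affine maps $r_j(z)$ and place the break points at cell boundaries.
By compactness, a fixed finite number of cells suffices.
For a truncated potential the path ends at $b$, and $J=w(b)$ exactly.
One may then take $b$ to be the truncation point if no shell sits there.
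Otherwise the path continues as described in Sec.~\ref{sec4}.

Choose any nodes $0=z_0<z_1<\dots<z_p=1/4$, and let $D$ be their polynomial differentiation matrix.
Neighboring cells share an endpoint, with the junction condition applied at a shell.
There are thus $N=(n+1)p+1$ grid points and $2N$ unknowns.
We impose
\begin{equation}\label{scheme}
\sum_{l=0}^pD_{kl}\,y_{j,l}=B_j(z_k)\,y_{j,k}\quad(1\le k\le p),\qquad
w_{0,0}=\lambda u_{0,0},\qquad w_{n,p}=0 .
\end{equation}
These $2N$ equations define a matrix $\mathcal G=\mathcal G_0+\lambda\mathcal G_1$.
The computed frequencies are the roots of $\det\mathcal G$.

For example, the Regge-Wheeler potential truncated at $r=2$ is covered by ten cells.
Their interior boundaries are $1+\frac15(\frac65)^{j-1}$, $j=1,\dots,9$.
With uniform nodes, $\mathcal G_0$ and $\mathcal G_1$ are rational matrices.
The exact coefficients that motivated the uniform grid of~\cite{LQ} are thus retained.

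The determinant has a useful factorization.
Replace the last equation in Eq.~\eqref{scheme} by $u_{0,0}=1$.
After reordering the rows, the system is block triangular.
It has one $2\times2$ block of determinant $\pm1$, and for each cell a $2p\times2p$ block whose determinant we call $\Delta_j$.
If no $\Delta_j$ vanishes, the solution is unique, and we denote its last component $w_{n,p}$ by $\tilde J$.
Cramer's rule gives
\begin{equation}\label{factor}
\det\mathcal G=\pm\Delta_0\Delta_1\cdots\Delta_n\,\tilde J .
\end{equation}

\section{Precision of the matrix method at arbitrary order}\label{sec3}

In this section we compare $\tilde J$ with the exact value of $w$ at the end of the path.
Lebesgue constants are unsuitable for this purpose, because they have no bound uniform in the nodes.
We use instead the classical fact that interpolation at points inside a circle is an orthogonal projection for a suitable weight on that circle~\cite{Walsh}.

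Consider one cell, drop its index, and let $\Pi(z)=\prod_{k=1}^p(z-z_k)$.
Equation~\eqref{scheme} says that the interpolant $Y$, of degree at most $p$, satisfies
\begin{equation}\label{residual}
Y'-BY=\Pi\,q
\end{equation}
with $q$ holomorphic on $|z|\le1$.
In the horizon cell, the condition $w_{0,0}=\lambda u_{0,0}$ removes the pole of $BY$.
Equation~\eqref{residual} makes sense for any $z_1,\dots,z_p\in[0,1/4]$, even coincident ones, and our estimates cover that case.

Let $\|\cdot\|$ be the root mean square over $|z|=1$.
The rational function $Y'/\Pi$ vanishes at infinity and has its poles inside the circle.
It contains only negative Fourier modes and is therefore orthogonal to $q$.
Since $BY/\Pi=Y'/\Pi-q$, we obtain
\begin{equation}\label{orth}
\|q\|\le\|BY/\Pi\|\le m\,\|Y/\Pi\| .
\end{equation}
Next, let $|z|=1$ and $0\le t\le1$.
Because $z_k\le|z-z_k|/3$,
\[
|tz-z_k|\le t|z-z_k|+(1-t)z_k\le\big[1-\tfrac23(1-t)\big]|z-z_k| .
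\]
Multiplying over $k$ gives
\begin{equation}\label{decay}
|\Pi(tz)|\le e^{-2p(1-t)/3}\,|\Pi(z)| .
\end{equation}
We also have $|\Pi|\ge(3/4)^p$ on $|z|=1$, $|\Pi|\le2^{-p}$ on $|z|\le1/4$, and $|\Pi|\le4^{-p}$ on $[0,1/4]$.
Finally, the Taylor series of $q$ shows that $\|q(t\,\cdot)\|\le\|q\|$, and that $|q(z)|\le1.04\,\|q\|$ for $|z|\le1/4$.

\medskip\noindent{\bf Lemma 1 (regular cell).}
{\it Let $j\ge1$ and $p\ge5m$. Then $\Delta_j\ne0$.
The exact and discrete transfer matrices $\Phi$ and $\tilde\Phi$ across the cell satisfy}
\begin{equation}
|\Phi|,\ |\tilde\Phi|\le e^{2m},\qquad |\tilde\Phi-\Phi|\le m\,e^{2m}\,3^{-p}.
\end{equation}

\noindent{\it Proof.}
Let $Y$ satisfy Eq.~\eqref{residual}, and let $y$ be the exact solution with $y(0)=Y(0)$.
The difference $g=Y-y$ solves $g'=Bg+\Pi q$ with $g(0)=0$.
Integrating along a radius and using Eq.~\eqref{decay}, we find for $|z|=1$
\[
\left|\frac{g(z)}{\Pi(z)}\right|\le\int_0^1e^{-(2p/3-m)(1-t)}\,|q(tz)|\,dt .
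\]
Minkowski's inequality gives $m\|g/\Pi\|\le m\|q\|/(2p/3-m)\le\|q\|/2$.
By Eq.~\eqref{orth},
\[
\|q\|\le2m\|y/\Pi\|\le2m\,e^m(4/3)^p\,|Y(0)| .
\]
In particular, $Y(0)=0$ forces $q=0$ and then $Y=0$, so $\Delta_j\neq0$.
Integration along $[0,1/4]$ now yields
\[
|g(1/4)|\le0.26\,e^{m/4}4^{-p}\|q\|\le0.52\,m\,e^{5m/4}3^{-p}\,|Y(0)| .
\]
The stated bounds follow from $|\Phi|\le e^{m/4}$ and $1+0.52m\le e^{3m/4}$. \hfill$\square$

\medskip
At the horizon, radial integration cannot start from $z=0$.
We use the Frobenius recurrence to estimate the solution near that point.
The recurrence enters only the proof, not the algorithm.

\medskip\noindent{\bf Lemma 2 (horizon cell).}
{\it Put $m=m_0$ and $K=(1+2m/d)\,e^{9m}$, and suppose that}
\begin{equation}\label{hcond}
K(2/3)^p\le1/4 .
\end{equation}
{\it Then $\Delta_0\ne0$, and the exact and discrete solutions with initial value $y_0=(1,\lambda)^T$ satisfy}
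\begin{equation}\label{hbound}
\max_{|z|\le1}|y|\le2K|y_0|,\qquad |Y(1/4)-y(1/4)|\le4K^2(2/3)^p|y_0| .
\end{equation}
{\it The first bound needs only $d>0$.
If Eq.~\eqref{hcond} holds along a cycle in the frequency plane, then $\Delta_0$ and $\prod_{k=1}^p(\lambda+k)$ have the same winding number along it.}

\medskip\noindent{\it Proof.}
Write $A=zB=\sum_iA_iz^i$. Then $|A_i|\le m$ and
\[
A_0=\begin{pmatrix}-\lambda&1\\0&0\end{pmatrix},\qquad
|(k-A_0)^{-1}|\le\gamma_k\equiv\frac{2}{\min\{k,|\lambda+k|\}} .
\]
In particular, $m\ge1$.
We first show that
\begin{equation}\label{product}
\prod_{i=1}^k(1+m\gamma_i)\le2^kK_0,\qquad K_0=(1+2m/d)\,e^{6m}.
\end{equation}
The positive integer nearest to $-\lambda$ contributes at most $1+2m/d$.
Every other factor is at most $2\max\{1,2m/i\}\max\{1,2m/|\lambda+i|\}$.
Among these other indices, the $l$th smallest value of $|\lambda+i|$ is at least $l/2$.
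Equation~\eqref{product} follows from $\prod_{l\ge1}\max\{1,x/l\}\le e^x$, applied with $x=2m$ and $x=4m$.

Now let $g=\sum g_kz^k$ solve $zg'-Ag=h$, where $h$ is holomorphic and $|h|\le H$ on $|z|\le1/4$.
Put $\Sigma_k=\sum_{i\le k}|g_i|$.
For $1\le i\le k$, the recurrence gives $|g_i|\le\gamma_i(4^kH+m\Sigma_{i-1})$, so
\[
\Sigma_i+4^kH/m\le(1+m\gamma_i)\,(\Sigma_{i-1}+4^kH/m).
\]
Hence $|g_k|\le2^kK_0(|g_0|+4^kH/m)$, and
\begin{equation}\label{small}
|g(z)|\le2K_0\,(|g_0|+H/m)\qquad(|z|\le1/16).
\end{equation}
On $|z|=t$ we have $|B|\le m/t$.
For $1/16\le t\le1$, outward propagation from this circle within the unit disk therefore has norm at most $t^{-m}\le e^{3m(1-t)}$.
Taking $g=y$ and $h=0$ proves the first bound in Eq.~\eqref{hbound}.

Next take $g=Y-y$, for which $g_0=0$ and $h=z\Pi q$.
Then $H\le0.26\cdot2^{-p}\|q\|$, and Eq.~\eqref{small} gives
\[
|g|\le0.52\,K_0\,2^{-p}\|q\|/m\qquad(|z|\le1/16).
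\]
We integrate outward from $|z|=1/16$, as in Lemma~1, and obtain
\[
m\|g/\Pi\|\le\left[K(2/3)^p+\frac{m}{2p/3-3m}\right]\|q\|\le\tfrac12\|q\| .
\]
The last step uses Eq.~\eqref{hcond}, which also implies $p\ge22m$.
Equation~\eqref{orth} then gives $\|q\|\le4mK(4/3)^p|y_0|$.
The same argument with zero initial value gives $Y=0$, so $\Delta_0\ne0$.
Integration from $1/16$ to $1/4$, together with $K_0\ge m$, yields
\[
|g(1/4)|\le e^{3m}\big[0.52\,K_02^{-p}/m+0.2\cdot4^{-p}\big]\|q\|\le K\,2^{-p}\|q\|/m .
\]
This proves the second bound.

For the last assertion, consider the map that sends a polynomial $Y$ with $Y(0)=0$ to the remainder of $Y'-BY$ modulo $\Pi$.
Its determinant in monomial bases equals $\Delta_0$, up to a nonzero factor independent of $\lambda$.
Replace each node $z_k$ by $\sigma z_k$, with $0\le\sigma\le1$.
The determinant is continuous in $\sigma$, by Hermite's interpolation formula.
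It never vanishes on the cycle, since the argument above holds for all nodes in $[0,1/4]$.
At $\sigma=0$ the map is block triangular, with diagonal blocks $k-A_0$ and determinant $\prod_{k=1}^pk(\lambda+k)$. \hfill$\square$

\medskip
We now combine the cells. Put
\[
\mu=\sum_{j\ge1}m_j+\sum_i|\kappa_i| .
\]
Each junction matrix has norm at most $1+|\kappa_i|$.
By Lemma~1, the exact and discrete products of transfer matrices beyond the horizon cell both have norm at most $e^{2\mu}$.
Replacing one factor at a time shows that they differ by at most $\mu e^{2\mu}3^{-p}$.
Together with Lemma~2, this gives the explicit estimate
\begin{equation}\label{explicit}
|\tilde J-w_{\rm end}|\le4(1+|\lambda|)\,K^2e^{3\mu}\,(2/3)^p ,
\end{equation}
where $w_{\rm end}$ is the exact value at the end of the path.
It holds for any nodes, provided that $p\ge5\max_jm_j$ and Eq.~\eqref{hcond} is satisfied.

\section{Graded complex grid and application to the quasinormal spectrum}\label{sec4}

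\subsection{The grid for the tail}

Suppose that the potential is not truncated.
Choose $c_U$ and then $b$ so large that the coefficients of the last piece are holomorphic on $|r|\ge b/e$ and satisfy there
\begin{equation}\label{bchoice}
|1/f-1|\le1/4,\qquad |U|\le c_U/|r|^2,\qquad c_U/b\le\delta/10 .
\end{equation}
Let $\theta=3\pi/4$ and $a=be^{i\theta}$.
From $b$, the path follows the circle $|r|=b$ to $a$, and then a ray to $aT$, where $T\ge2$.
The arc is covered by the ten cells $r=b\exp[i\theta(l+4z)/10]$, $l=0,\dots,9$.
Their disks map into $|r|\ge b/e$, since $4\theta/10<1$.

On the ray, put $X=\ln T$ and $t_0=0$, and define
\begin{equation}\label{mesh}
t_{l+1}=\min\Big\{X,\ t_l+\tfrac14+\tfrac18\min\{t_l,X-t_l\}\Big\},\qquad
r=a\exp\big[t_l+4(t_{l+1}-t_l)z\big],
\end{equation}
until $X$ is reached.
In the first half of $[0,X]$, each full step multiplies $t_l+2$ by $9/8$.
In the second half, it multiplies $X-t_l+2$ by $7/8$.
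The total number of cells therefore obeys
\begin{equation}\label{cells}
n+1\le C\ln(2+\ln T).
\end{equation}

Write $s_l=X-t_l$.
Since $4(t_{l+1}-t_l)\le1+\frac12\min\{t_l,s_l\}$, the disk $|z|\le1$ maps into
\[
b/e\le|r|\le bT\,e^{1-s_l/2}.
\]
Its image may wind many times around the origin.
This causes no difficulty, because $M$ is single valued there, with $|M|\le C|\omega|$ for $\omega\in S$.
The cell thus has $m\le C|\omega|T(1+s_l/2)e^{-s_l/2}$.
The values $s_l$ of different cells are at least $1/4$ apart, so these bounds are summable.
Each of the remaining cells has $m_j\le C|\omega|$, and we conclude that
\begin{equation}\label{mubound}
m_0\le C|\omega|,\qquad \mu\le C|\omega|T\qquad(\omega\in S).
\end{equation}
Refinement at the inner end keeps the disks away from the singularities of the potential.
Refinement at the outer end limits the growth of the waveform on the disks.

The error caused by ending the path is controlled by a standard Volterra argument; compare~\cite{Batic}.

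\medskip\noindent{\bf Lemma 3.}
{\it There is a holomorphic function $\alpha$ on $S$, with $1/3\le|\alpha|\le3$, such that}
\begin{equation}\label{tail}
|w_{\rm end}-\alpha J|\le d^{-1}e^{C|\omega|}\,e^{-b|\omega|(T-1)/2}.
\end{equation}
{\it Moreover, $F$ is holomorphic on $S$ and $|F|\le e^{C|\omega|}$.}

\medskip\noindent{\it Proof.}
For $\omega\in S$ we have $|\arg(\lambda e^{i\theta})|<\pi/3$.
By Eq.~\eqref{bchoice}, ${\rm Re}(\lambda e^{i\theta}/f)\ge|\lambda|/4$ on the ray, and $\int|U||dr|\le|\lambda|/5$ along it.
For $T\le\infty$, consider
\[
v_T(r)=1+\frac1\lambda\int_r^{aT}\Big[1-e^{-\lambda(r_*(r')-r_*(r))}\Big]U(r')\,v_T(r')\,dr' .
\]
The bracket has modulus at most $2$.
Iteration gives a solution of Eq.~\eqref{veq}, holomorphic in $\omega$, with
\[
|v_T-1|\le e^{2/5}-1<\tfrac12,\qquad |\partial_*v_T|\le\tfrac32\int|U||dr|\le0.3\,|\lambda| .
\]
Both the real axis and the ray lie in $|\arg(\lambda r)|<3\pi/2$.
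On the ray, any solution independent of $v$ is unbounded, so $v_\infty=v$.

For finite $T$, we have $v_T=1$ and $\partial_*v_T=0$ at $aT$.
The constant $v_Tw-u\,\partial_*v_T$ therefore equals $w_{\rm end}$.
The function $Z=v_T\partial_*v-v\,\partial_*v_T$ satisfies $\partial_*Z=\lambda Z$.
Using Eq.~\eqref{Jost} at $r=a$, we find
\[
v(a)\,w_{\rm end}-v_T(a)\,J=u(a)Z(a)=u(a)\,\partial_*v(aT)\,e^{-\lambda(r_*(aT)-r_*(a))}.
\]
The first bound in Eq.~\eqref{hbound} and propagation through a fixed number of cells give $|y(a)|\le d^{-1}e^{C|\omega|}$.
Equation~\eqref{tail} follows, with $\alpha=v_T(a)/v(a)$.
Equation~\eqref{Jost} also gives $|J|\le d^{-1}e^{C|\omega|}$.
Since $|\sin\pi\lambda|\le Cd\,e^{\pi|\lambda|}$, the singularities of $F$ are removable and the last bound holds. \hfill$\square$

\medskip
For a truncated potential we set $T=1$ and $\alpha=1$.
Then $w_{\rm end}=J$, while Eqs.~\eqref{cells} and~\eqref{mubound} and the statement about $F$ remain valid.

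\subsection{Convergence of the spectrum}

To pass from the Wronskian to its zeros, we need a lower bound on $F$ that allows the modes to cluster.
Flux conservation supplies one at real frequencies.
The standard minimum modulus argument~\cite[Ch.~I]{Levin} carries it into the complex plane.

\medskip\noindent{\bf Lemma 4.}
{\it For $R\ge\delta/2$, let $\mathcal A_R=\{R\le|\omega|\le2R,\ |\arg\omega+\pi/4|\le7\pi/24\}$.
There are $\nu\le CR$ zeros $\omega_1,\dots,\omega_\nu$ of $F$ in $S$, listed with multiplicity, such that}
\begin{equation}\label{minmod}
|F(\omega)|\ge e^{-CR}\prod_{i=1}^\nu\frac{|\omega-\omega_i|}{R}\qquad(\omega\in\mathcal A_R).
\end{equation}

\noindent{\it Proof.}
For $\omega>0$, the ingoing solution behaves at infinity as $A_{\rm in}e^{-i\omega r_*}+A_{\rm out}e^{i\omega r_*}$.
Here $|A_{\rm in}|^2=1+|A_{\rm out}|^2$ and $J=\lambda A_{\rm in}$.
Thus $|F(R)|\ge2R\sinh2\pi R\ge c$.

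Let $\phi$ map the unit disk conformally onto $\{1/2<|x|<4,\ |\arg x+\pi/4|<\pi/3\}$, with $\phi(0)=1$.
Fix $\rho<\rho'<1$ such that $\phi^{-1}(\mathcal A_1)$ lies in $|\zeta|\le\rho$.
The function $G(\zeta)=F(R\phi(\zeta))/F(R)$ satisfies $G(0)=1$ and $|G|\le e^{CR}$.
By Jensen's formula it has $\nu\le CR$ zeros $\zeta_i$ in $|\zeta|\le\rho'$.

The quotient $G_1=G/\prod_i(\zeta-\zeta_i)$ has no zeros there, and $|G_1(0)|\ge1$.
The maximum principle gives $|G_1|\le e^{CR}(1-\rho')^{-\nu}\le e^{C'R}$.
Harnack's inequality for $C'R-\ln|G_1|$ then gives $|G_1|\ge e^{-CR}$ on $|\zeta|\le\rho$.
Since $\phi$ is Lipschitz on $|\zeta|\le\rho'$, Eq.~\eqref{minmod} follows with $\omega_i=R\phi(\zeta_i)$. \hfill$\square$

\medskip\noindent{\bf Theorem.}
{\it For every potential of Sec.~\ref{sec2} and every $0<\delta\le1$, there are constants $C_1,C_2$ with the following property.
Let $\Omega\ge1$, $0<\epsilon\le10^{-7}$, and $L=\ln(1/\epsilon)$.
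Take $p\ge C_2\Omega L$ and any nodes, and take $T=C_1L$ if the potential has a tail.

Then there is a compact set $W$, with $Q\subset W\subset\{\omega:{\rm dist}(\omega,Q)\le\epsilon|\omega|\}$, in which the QNMs $\omega$ and the roots $\tilde\omega$ of $\det\mathcal G$ can be paired one to one, counting multiplicities, so that}
\begin{equation}
|\tilde\omega-\omega|\le\epsilon\,|\omega| .
\end{equation}
{\it For the smallest permitted $p$, the number of grid points obeys Eq.~\eqref{size}.}

\medskip
The slight enlargement of $Q$ accounts for pairs that straddle its boundary.

\medskip\noindent{\it Proof.}
Put $\eta=\epsilon/50$ and
\[
Q^+=\{\delta/2\le|\omega|\le2\Omega,\ |\arg\omega+\pi/4|\le7\pi/24\}.
\]

We first remove small disks on which $F$ or $d$ may be small.
Cover $Q^+$ by the sets $\mathcal A_R$ with $R=2^{l-1}\delta\le2\Omega$, $l\ge0$.
Cartan's lemma~\cite[Ch.~I]{Levin} states that a monic polynomial of degree $\nu$ has modulus at least $(H/e)^\nu$ outside at most $\nu$ disks of total radius $2H$.
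Apply it to Eq.~\eqref{minmod} with $H=\eta R/2$, and keep the closed disks that meet $\mathcal A_R$.
Let $E$ be the union of all these disks and of the disks $|\lambda+k|\le\eta$, $1\le k\le5\Omega$.
Since $|\sin\pi\lambda|\le e^{2\pi|\omega|}$, we have
\begin{equation}\label{lower}
d\ge\eta,\qquad |J|\ge e^{-C|\omega|L}\qquad\text{on }Q^+\setminus E .
\end{equation}

Let $\omega_0\in Q\cap E$, and consider the disks that meet the annulus $|\omega_0|/2\le|\omega|\le2|\omega_0|$.
The Cartan disks among them have $R\le4|\omega_0|$, so their radii sum to at most $8\eta|\omega_0|$.
The others have $k\le5|\omega_0|$ and radius $\eta/2$ in the $\omega$ plane.
The total radius is at most $11\eta|\omega_0|$.
A chain of disks starting at $\omega_0$ therefore cannot leave the annulus.
The connected component of $E$ containing $\omega_0$ has diameter at most $22\eta|\omega_0|$.
It lies in the interior of $Q^+$, and its diameter is less than $\epsilon|\omega|$ for each of its points $\omega$.
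Define $W$ as the union of $Q$ and all such components.

We next compare $\tilde J$ with $\alpha J$ on $Q^+\setminus E$.
There $d^{-1}\le e^{C|\omega|L}$.
By Eqs.~\eqref{tail} and~\eqref{lower}, a sufficiently large $C_1$ ensures $|w_{\rm end}-\alpha J|<|J|/8$.
With $C_1$ fixed, Eq.~\eqref{mubound} gives $\mu\le C\Omega L$ on $Q^+$ and $K\le e^{C\Omega L}$ on $Q^+\setminus E$.
For sufficiently large $C_2\ge4$, Lemma~1 applies throughout $Q^+$, and Lemma~2 applies on $Q^+\setminus E$.
After a further increase of $C_2$, Eq.~\eqref{explicit} gives $|\tilde J-w_{\rm end}|<|J|/8$.
Therefore
\begin{equation}\label{rouche}
|\tilde J-\alpha J|<|\alpha J|\qquad\text{on }Q^+\setminus E .
\end{equation}
By Eqs.~\eqref{factor} and~\eqref{lower}, neither $\det\mathcal G$ nor $F$ vanishes on this set.

It remains to count zeros.
Take a component of $E$ that meets $Q$.
Choose a cycle in $Q^+\setminus E$ with index one about this component, and index zero about the rest of $E$ and the complement of $Q^+$.
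The functions $\alpha,\Delta_1,\dots,\Delta_n$ are holomorphic and nonzero on $Q^+$, so their winding numbers vanish.
By Eq.~\eqref{rouche}, $\tilde J$ has the winding number of $J$.
By Lemma~2, $\Delta_0$ has that of $\prod_{k\le p}(\lambda+k)$.
This product has the same zeros in $Q^+$ as $\sin\pi\lambda$, because $p\ge4\Omega$.

Equation~\eqref{factor} now shows that $\det\mathcal G$ and $F$ have equal winding numbers.
They therefore have equally many zeros in the component, and any pairing of these zeros has the stated accuracy.
Finally, $N=(n+1)p+1$ and Eq.~\eqref{cells} give Eq.~\eqref{size}. \hfill$\square$

\medskip
An absolute accuracy $\epsilon$ is obtained by replacing $\epsilon$ with $\epsilon/(2\Omega)$.
The theorem assumes nothing about the spacing of the modes, so it also applies at exceptional points.
For separated modes, the size can be reduced further.

\medskip\noindent{\bf Corollary.}
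{\it Let the potential be truncated.
Suppose that, for some $\beta$, every disk of radius $t$ centered at a QNM in $S$ contains at most $1+\beta t$ QNMs of $S$, counted with multiplicity.
Then the pairing holds with absolute error $\epsilon$ for some $N\le C(\Omega+L)$.}

\medskip\noindent{\it Proof.}
Take $\eta=c\epsilon$ with $c$ small, and replace the Cartan disks by disks of radius $\eta$ about the QNMs.
Every component of $E$ then consists of at most two disks.
For $\omega\in\mathcal A_R\setminus E$, order the distances in Eq.~\eqref{minmod} as $\tau_0\le\tau_1\le\cdots$.
The disk of radius $2\tau_l$ about the nearest of these zeros contains at least $l+1$ zeros, so $\tau_l\ge l/(2\beta)$.
The product is therefore at least $(\eta/R)e^{-2\beta R}$, and $|J|\ge\eta e^{-C\Omega}$.
The right side of Eq.~\eqref{explicit} is at most $\eta^{-2}e^{C\Omega}(2/3)^p$.
Thus $p\ge C(\Omega+L)$ suffices for Lemmas~1 and~2 and for Eq.~\eqref{rouche}.
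The counting argument is unchanged. \hfill$\square$

\subsection{Optimality and comparison with other approaches}

The linear dependence on $\Omega$ cannot be improved within our class of potentials.
A square barrier in $r_*$ belongs to the class, and its number of resonances in $|\omega|\le\Omega$ is asymptotic to a positive multiple of $\Omega$~\cite{Zworski}.
A nonsingular linear pencil of dimension $2N$ has at most $2N$ roots.
The dependence on $\epsilon$ is limited by the information available on the grid.

\medskip\noindent{\bf Proposition.}
{\it Let $\omega_0\in S$ be a simple QNM with $d>0$.
For any $N$ sample points, there is a perturbation of $U$ that vanishes at all of them and moves $\omega_0$ by at least $e^{-CN}$.
The perturbed potentials satisfy the theorem with common constants.}

\medskip\noindent{\it Proof.}
Here the constants may also depend on $\omega_0$.
Choose a short interval $I\subset(r_h,b)$ free of break points, and normalize the mode so that ${\rm Re}\,\Psi^2\ge1/2$ on $I$.
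Let $\chi$ be a small perturbation of $U$ supported on $I$.
Variation of constants changes $J$ by $\int_I\chi uv\,dr+O(\sup|\chi|^2)$.
The simple zero therefore moves by
\[
c_0\int_I\chi\Psi^2dr+O(\sup|\chi|^2),\qquad c_0\ne0 .
\]
Fix a complex disk of diameter $\Lambda$ containing $I$ in its interior.
On $I$, take $\chi=t\prod_i[(r-x_i)/\Lambda]^2$, where $x_i$ are the $k\le N$ sample points in $I$ and $t>0$.
This polynomial is bounded by $t$ on the disk.
By the extremal property of Legendre polynomials, the square of a monic polynomial of degree $k$ has integral at least $|I|(|I|/4)^{2k}$ over $I$.
The shift is thus at least $te^{-CN}-Ct^2$.
Taking $t$ to be a small multiple of $e^{-CN}$ proves the first claim.
The second holds because the constants in the theorem depend only on $\delta$, the real cells, and bounds on the coefficients.
These can be chosen independently of $\chi$. \hfill$\square$

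\medskip
A method that reads only $N$ values of the potential cannot distinguish the two potentials.
Geometric convergence is therefore the best possible guarantee.
In a fixed window, our method attains it for truncated potentials.
With a tail, its error $\exp(-cN/\ln\ln N)$ is within a factor $\ln\ln N$ of the optimal exponent.

For comparison, the terms of Leaver's series for the full Regge-Wheeler potential decay as $e^{-c\sqrt N}$~\cite{Leaver}.
Global polynomials in $1/r$, as used on Chebyshev grids, face the obstruction familiar for functions with divergent asymptotic series~\cite{Boyd}.
Suppose that polynomials of degree $N$ approximate $v$ on $[b,\infty]$ with error $O(e^{-cN^\gamma})$.
Markov's inequality bounds the $k$th derivative of such a polynomial by $(CN^2)^k/k!$ times its maximum.
Summing over differences of successive approximants bounds the coefficient of $r^{-k}$ in the asymptotic series of $v$ by $C^k(k!)^{2/\gamma-2}$.
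When these coefficients grow like $k!$ up to exponential factors, as they generically do, it follows that $\gamma\le2/3$.
This obstruction concerns the waveform and is independent of the nodes.
The grid~\eqref{mesh} avoids it, and our frequency error decays faster than $e^{-N^\gamma}$ for every $\gamma<1$.

\section{Further discussions and concluding remarks}\label{sec5}

We have constructed a matrix method whose roots reproduce the whole quasinormal spectrum in a prescribed window, for continuous and discontinuous potentials alike.
At fixed relative accuracy, its size grows linearly with the highest frequency sought.
This provides a convergence guarantee for the high overtones left open in~\cite{LQ}.
The restriction $P=O(\sqrt N)$ is not needed once each cell is short compared with its disk of analyticity.
A discontinuity then causes no Runge divergence, even with uniform nodes in each cell.

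The result has several limitations.
The constants are conservative, and the method has not been implemented here.
We therefore make no claim about running time at moderate precision, where a single Chebyshev domain may well be cheaper.
The theorem concerns exact arithmetic.
Uniform nodes amplify rounding errors exponentially in $p$, as the general obstruction of~\cite{PTK} leads one to expect.
They should be used with rational or extended precision arithmetic, while better conditioned nodes are covered by the same theorem.
Roots outside the window are not controlled, and the constants depend on the lower cutoff $\delta$.
The lower bound concerns methods that sample the potential.
It does not apply to special function expansions that exploit the exact Regge-Wheeler form, such as~\cite{MST}.

Some questions remain open.
The nearly even spacing of overtones discussed in~\cite{Li26,Qian26} suggests that the corollary applies to the truncated Regge-Wheeler potential, but we have not proved its hypothesis there.
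The main theorem applies to that potential unconditionally.
We also do not know whether the factor $\ln\ln L$ can be removed.
Extremal horizons and rotating backgrounds would require further analysis.

\end{document}
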